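# A short proof of the Whitney tower classification of links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conant, Schneiderman and Teichner showed that the Whitney tower filtration of classical links is classified by Milnor invariants and higher-order Sato–Levine and Arf invariants. We give a short proof of this theorem, in both its framed and twisted forms. It assumes no earlier theorem about Whitney towers or tree groups. The case of Levine's conjecture that is needed follows from the vanishing of $H_2$ and $H_3$ of a free Lie ring. The geometry rests on one localization lemma and one explicit configuration of four spheres.

## 1. The theorem

### Definitions

We work in the smooth oriented category. Links are framed and have $m$ ordered components, except for the model links of §3.

A *tree* is unitrivalent, with a cyclic order at each trivalent vertex and leaves labelled from $\{1,\dots,m\}$. Its *order* is the number of trivalent vertices. A *rooted* tree has one unlabelled leaf and is written as a bracket $(I,J)$. We write $|J|$ for the number of labelled leaves. Joining the roots of $I$ and $J$ gives the unrooted tree $\langle I,J\rangle$.

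A *tower* in a 4-manifold consists of labelled, generically immersed *base surfaces* and finitely many Whitney disks. Each Whitney disk pairs two oppositely signed intersections of earlier surfaces, and the Whitney circles are disjointly embedded. A base surface labelled $i$ has *type* $i$. A Whitney disk between surfaces of types $I,J$ has type $(I,J)$. An intersection $p$ of such surfaces has tree $t_p=\langle I,J\rangle$ and sign $\epsilon_p$. The order of a surface or an intersection is the order of its tree.

Each surface has a preferred normal field along its boundary. For a base surface it is the link framing. For a Whitney disk it is the Whitney section, tangent to one sheet and normal to the other. The obstruction to extending this field is the *twisting* $\omega\in\mathbb Z$.

A tower is a *twisted tower of order $n$* if its unpaired intersections have order at least $n$ and its surfaces with $\omega\ne0$ have order at least $n/2$. It is *framed* if every $\omega$ is zero. (In [1], twisted towers of odd order are required to be framed. By §6 this makes no difference.)

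Let $\mathbb W_n$ be the set of links bounding a framed order $n$ tower on disks in $B^4$. Thus $\mathbb W_0$ consists of the evenly framed links. An *order $n$ concordance* is a framed order $n$ tower on annuli in $S^3\times[0,1]$. Let $\mathsf W_n$ be $\mathbb W_n$ modulo order $n+1$ concordance. Twisted towers define $\mathbb W_n^{\rm tw}$ and $\mathsf W_n^{\rm tw}$ in the same way.

Let $\mathsf L=\bigoplus\mathsf L_d$ be the free Lie ring on $X_1,\dots,X_m$, with bracket map $\beta:\mathsf L\otimes\mathsf L\to\mathsf L$. Put
$$\mathsf D_n=\ker(\beta:\mathsf L_1\otimes\mathsf L_{n+1}\to\mathsf L_{n+2}).$$
Subscripts on groups denote the lower central series. Suppose the longitudes $\ell_i$ of a link $L$ with group $\pi$ lie in $\pi_{n+1}$. The meridians then identify $\pi_{n+1}/\pi_{n+2}$ with $\mathsf L_{n+1}$, and the *Milnor invariant* is $\mu_n(L)=\sum X_i\otimes\ell_i$ [17]. So $\mu_0$ is the linking matrix, and $\mu_{n+1}$ is defined exactly when $\mu_n=0$.

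Theorem 2 provides a surjection $s\ell:\mathsf D_{2k}\to\mathsf L_{k+1}/2$. Finally, let $N(A,B)$ be any link obtained from the $+1$-framed unknot by iterated Bing doubling along the tree $(A,B)$ and then banding together components with equal labels (see §3).

**Theorem 1** (Conant–Schneiderman–Teichner [1]). *Band sum makes $\mathsf W_n$ and $\mathsf W_n^{\rm tw}$ finitely generated abelian groups. The class of $L$ is zero exactly when $L$ lies in $\mathbb W_{n+1}$, respectively $\mathbb W^{\rm tw}_{n+1}$. Moreover:*

**(a)** *$\mu_{2k}$ maps $\mathsf W_{2k}$ isomorphically onto $\ker s\ell\subset\mathsf D_{2k}$.*

**(b)** *$\mu_{2k-1}$ maps $\mathsf W_{2k-1}$ onto $\mathsf D_{2k-1}$. On its kernel, the Sato–Levine invariant $\mathrm{SL}_{2k-1}=s\ell\circ\mu_{2k}$ is a well-defined homomorphism onto $\mathsf L_{k+1}/2$.*

**(c)** *$\mathrm{SL}_{4j-1}$ is injective. The rule $J\mapsto[N(J,J)]$ defines a surjection $\alpha_j:\mathsf L_j/2\to\ker\mathrm{SL}_{4j-3}$. Inverting it gives the higher-order Arf invariant, an isomorphism*
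$$\mathrm{Arf}_j:\ker\mathrm{SL}_{4j-3}\to(\mathsf L_j/2)/\ker\alpha_j.$$

**(d)** *$\mu_n$ maps $\mathsf W_n^{\rm tw}$ onto $\mathsf D_n$, injectively unless $n=4j-2$. In that case the identity on links maps its kernel isomorphically onto $\ker\mathrm{SL}_{4j-3}$.*

*In particular, for $n\ge1$, a link bounds a framed Whitney tower of order $n$ if and only if its successively defined Milnor, Sato–Levine and Arf invariants vanish in all orders below $n$.*

As in [1], the theorem does not assert that $\alpha_j$ is injective.

### The known proof, and what is new

The proof in [1] develops an obstruction theory for twisted towers. It combines this with:

- the framed order-raising theorem [6], which uses [5] and [7];
- Levine's conjecture, proved by discrete Morse theory in the 46-page paper [2];
- the formula for Milnor invariants of a tower, proved by grope duality in [3];
- the theories of universal quadratic forms [4] and quasi-Lie rings [10].

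Cha [9] gave another proof of the formula for Milnor invariants, and [8] is an exposition of the theory. I know of no other proof of the classification.

The proof below replaces all of these inputs. Its new features are the following.

1. One long exact sequence replaces [2], [4] and [10] (§2).
2. Opposite trees of any shape cancel by one construction (Lemma 7). There is no reduction to simple trees.
3. The twisted Jacobi relation comes from one twist along an unknotted sphere (Lemma 10).
4. No obstruction theory for twisted towers is needed. In particular, twisted Whitney disks are never cancelled against each other. The twisted classification follows from the framed one.

Several ideas are borrowed. The exact sequence in §2 is an integral form of one used by Pirashvili [12] and Neeb–Wagemann [13]. Doubling along trees is due to Cochran [11], and splitting towers comes from [6, 1]. The use of planar surfaces in §4 follows Krushkal [14], with Dwyer's argument [15]. Lemma 6 is an explicit variant of a construction in [5]. Proposition 9 and the induction in Lemma 11 follow [1].

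Besides the standard moves on immersed surfaces [18, Ch. 1] and two classical facts recalled in §3, we use two results.

- The ring $\mathsf L$ is free as an abelian group, and its Chevalley–Eilenberg homology $H_j(\mathsf L;\mathbb Z)$ vanishes for $j\ge2$ [19, §§7.2, 7.7].
- For any group $G$ and $q\geq2$, there is a natural exact sequence $H_2(G)\to H_2(G/G_q)\to G_q/G_{q+1}\to0$ [16].

## 2. Trees and the free Lie ring

Let $\mathcal T=\bigoplus\mathcal T_n$ be the abelian group generated by unrooted trees and graded by order. Its relations are antisymmetry (reversing a vertex changes the sign) and the Jacobi relations
$$\langle D,(A,(B,C))\rangle+\langle D,(B,(C,A))\rangle+\langle D,(C,(A,B))\rangle=0.$$
For a leaf $v$ of $t$, let $X_v$ be the generator given by its label, and let $t_v$ be the tree $t$ rooted at $v$. The formula $\eta(t)=\sum_vX_v\otimes t_v$ respects the relations.

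Define $\rho:\mathsf L\otimes\mathsf L\to\mathsf L_1\otimes\mathsf L$ by
$$\rho(X_i\otimes z)=X_i\otimes z,\qquad \rho([x,y]\otimes z)=\rho(x\otimes[y,z])+\rho(y\otimes[z,x]).\tag{1}$$
The second rule says that $x\mapsto\rho(x\otimes\cdot)$ is a derivation into the module $\mathrm{Hom}(\mathsf L,\mathsf L_1\otimes\mathsf L)$, with action $(xf)(z)=f([z,x])$. A derivation of a free Lie ring can be prescribed on generators, so $\rho$ exists. The Jacobi identity gives $\beta\rho=\beta$.

For $t=\langle A,B\rangle$, induction on $|A|$ gives $\rho(A\otimes B)=\sum_{v\in A}X_v\otimes t_v$. Writing $x\cdot y=x\otimes y+y\otimes x$, we obtain
$$\eta\langle A,B\rangle=\rho(A\cdot B).\tag{2}$$
In particular $\eta(\mathcal T_n)\subset\mathsf D_n$.

**Theorem 2.** *There are exact sequences*
$$0\to\mathcal T_{2k}\xrightarrow{\ \eta\ }\mathsf D_{2k}\xrightarrow{\ s\ell\ }\mathsf L_{k+1}/2\to0,$$
$$\mathsf L_1\otimes\mathsf L_k\xrightarrow{\ \sigma\ }\mathcal T_{2k-1}\xrightarrow{\ \eta\ }\mathsf D_{2k-1}\to0,$$
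*where $s\ell\,\rho(x\otimes x)=x$, $\sigma(X_i\otimes J)=\langle i,(J,J)\rangle$, and $2\sigma=0$.*

*Proof. Step 1: a presentation of $\mathsf D=\bigoplus\mathsf D_n$.* The Chevalley–Eilenberg differential on $\Lambda\mathsf L$ is
$$d(x_1\wedge\dots\wedge x_r)=\sum_{p<q}(-1)^p\,x_1\wedge\dots\wedge\widehat{x_p}\wedge\dots\wedge[x_p,x_q]\wedge\dots\wedge x_r,$$
with the bracket in the place of $x_q$. Replacing the last $\wedge$ by $\otimes$ gives the complex $C_j=\Lambda^j\mathsf L\otimes\mathsf L$ with adjoint coefficients. So the surjection $C_j\to\Lambda^{j+1}\mathsf L$ is a chain map. Let $Z$ be its kernel. Since $H_2(\mathsf L)=H_3(\mathsf L)=0$, the long exact sequence gives $H_1(Z)\cong H_1(C)$.

On $C_1$ we have $d=-\beta$, and on $C_2$
$$d(x\wedge y\otimes z)=x\otimes[y,z]+y\otimes[z,x]-[x,y]\otimes z.$$
By (1), $\rho$ kills $dC_2$, and every tensor is congruent modulo $dC_2$ to its image under $\rho$. Hence $\rho$ identifies $C_1/dC_2$ with $\mathsf L_1\otimes\mathsf L$, and $H_1(C)$ with $\mathsf D$.

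Next, $Z_0=0$, the group $\Gamma=Z_1$ is spanned by the tensors $x\otimes x$, and $Z_2$ is spanned by the tensors $x\wedge y\otimes y$. We have $d(x\wedge y\otimes y)=y\cdot[y,x]$. Therefore
$$\rho:\Gamma/\Theta\xrightarrow{\ \cong\ }\mathsf D,\qquad \Theta=\mathrm{span}\{y\cdot[y,x]\}.\tag{3}$$

Let $\Gamma_0\subset\Gamma$ be the span of the tensors $x\cdot y$. It contains $\Theta$. If $\{e_r\}$ is a basis of $\mathsf L$, then the $e_r\otimes e_r$ and the $e_r\cdot e_s$ with $r<s$ form a basis of $\Gamma$. Doubling each $e_r\otimes e_r$ gives a basis of $\Gamma_0$. Thus $\Gamma_0\cong\mathrm{Sym}^2\mathsf L$, and
$$\Gamma/\Gamma_0\cong\mathsf L/2\quad\text{via}\quad x\otimes x\mapsto x.$$

*Step 2: comparison with trees.* Let $\mathsf L'$ be the group of rooted trees modulo antisymmetry and Jacobi. In $\mathsf L'$, the map $x\mapsto(x,x)$ is additive and is killed by $2$. Its values are central, because the last two terms cancel in
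$$((x,x),y)+((x,y),x)+((y,x),x)=0.$$
So the kernel of $\mathsf L'\to\mathsf L$ is spanned by the central elements $(J,J)$. The map $x\mapsto(x,x)$ kills these, so $\sigma$ is well defined and $2\sigma=0$.

The pairing $\langle\ ,\ \rangle:\mathsf L'\times\mathsf L'\to\mathcal T$ is symmetric and satisfies $\langle(x,y),z\rangle=\langle x,(y,z)\rangle$. Thus $\langle(J,J),y\rangle$ vanishes when $y$ is a bracket, and lies in $\operatorname{im}\sigma$ when $y$ is a generator. The pairing therefore induces a surjection $\Gamma_0=\mathrm{Sym}^2\mathsf L\to\mathcal T/\operatorname{im}\sigma$. It kills $\Theta$, since $\langle y,[y,x]\rangle=\langle[y,y],x\rangle=0$.

By (2), $\eta\sigma=0$ and the composite
$$\Gamma_0/\Theta\twoheadrightarrow\mathcal T/\operatorname{im}\sigma\xrightarrow{\ \eta\ }\mathsf D$$
is the restriction of (3). Hence $\ker\eta=\operatorname{im}\sigma$ and $\operatorname{coker}\eta\cong\Gamma/\Gamma_0$. Separating degrees gives the two sequences. ∎

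Our $s\ell$ is the map of [1]. There one lifts an element to $\mathsf L_1\otimes\mathsf L'$, writes its bracket as $(x,x)$, and takes $x$. The identity $\beta\rho(A\otimes B)=(A,B)$ uses only antisymmetry and Jacobi. So that map also kills $\eta(\mathcal T)$ and sends $\rho(J\otimes J)$ to $J$.

## 3. Model links and localization

We use two classical facts. We write $g_a,\ell_a$ for a meridian and longitude of a component $a$, and $\sim$ for equality up to conjugating the elements involved.

**(B1) The Borromean rings.** For oriented Borromean rings there is a unique cyclic order $(a,b,c)$ of the components such that
$$\ell_a\sim[g_b,g_c],\qquad \ell_b\sim[g_c,g_a],\qquad\ell_c\sim[g_a,g_b].$$
This order determines the labelled oriented link up to isotopy. Reversing one component reverses the order. The unoriented link is isotopic to its mirror image.

**(B2) The neighbourhood of a Whitney circle.** The Bing pattern in $V=S^1\times D^2$ forms the Borromean rings with the axis of $V$. Its two components bound disks in $V$ that meet in two clasps. Push these disks from $V\times0$ into $V\times[0,1]$. They now meet in two points of opposite sign. An annulus joins a Whitney circle for these points to the core of $V\times1$, and it carries the Whitney section to the product framing. Every Whitney circle, with its two sheets and a collar in its Whitney disk, has a neighbourhood of this form.

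Suppose a link bounds a tower on disks. By (B2), we can Bing double any component and extend the tower over a collar. The old base disk becomes a Whitney disk with the same twisting and the same intersections. Iterating gives *doubling along a rooted tree*.

**Orientations.** Orient the axis of $V$ to link the core $h$ positively. We list the two components of the double in the order $(a,b)$ for which $(\text{axis},a,b)$ is the cyclic order in (B1). Equivalently, $g_h\sim[g_a,g_b]$. This rule fixes the order in the type $(I,J)$ of an oriented Whitney disk. It can be read off at either corner, where the Clifford torus meets the disk once.

For a tower of order $n$, put
$$\tau_n=\sum\epsilon_pt_p\in\mathcal T_n,$$
summed over the unpaired intersections of order $n$. Reversing the 4-manifold and all surfaces preserves meridians, and hence types, but changes every $\epsilon_p$. So it negates $\tau_n$.

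**Models.** Let $K^\epsilon(I,J)$ be the zero-framed Hopf link of sign $\epsilon$, with its components doubled along $I$ and $J$. Let $K_\omega(J)$ be the $\omega$-framed unknot doubled along $J$. Each has one component per leaf, and each bounds a *standard tower* obtained by doubling.

The standard tower of $K^\epsilon(I,J)$ is framed and has one unpaired intersection, with signed tree $\epsilon\langle I,J\rangle$. That of $K_\omega(J)$ has no unpaired intersections. Its top surface has type $J$ and twisting $\omega$, and its other surfaces are framed.

To turn a split union of models into an $m$-component link, we *fuse* it: add an $m$-component unlink, and band every component to the unknot with its label. Fusion and band sum join base disks along bands, so they preserve the intersections and twistings of towers. The link $N(A,B)$ is any fusion of $K_1((A,B))$.

**Lemma 3.** *The oriented link $K^\epsilon(I,J)$ depends only on $\epsilon$ and $t=\langle I,J\rangle$. It is unchanged if we reverse one vertex and change $\epsilon$.*

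*Proof.* By (B1), the three links $K^\epsilon((A,B),C)$, $K^\epsilon(A,(B,C))$ and $K^{-\epsilon}((B,A),C)$ arise from the same oriented Borromean rings by doubling along $A,B,C$. The first equality moves the distinguished edge anywhere in $t$. The second reverses a vertex next to that edge. ∎

We write $K(\epsilon t)$ for this link. Its reversed mirror image $-K(\epsilon t)$ is $K(-\epsilon t)$.

Now take any tower. On each surface, extend the boundary field to a generic normal field with exactly $|\omega|$ zeros. Choose disjoint 4-balls that miss the Whitney circles, meet the surfaces in disks, and contain all unpaired intersections and all zeros. Add balls around ordinary points if necessary, so that every Whitney disk with no Whitney arc in its interior meets a ball. The boundary of each ball contains a link, framed by the normal fields.

**Lemma 4 (localization).** *After finger moves, the balls can be enlarged disjointly so that they contain all Whitney disks. The link and the tower in each ball change by doubling each component along the type of the surface on which it lay. Outside the balls there remain only the base surfaces, disjointly embedded and framed.*

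*Proof.* Let $W$ have maximal order among the Whitney disks not yet inside the balls. Outside the balls, $W$ is an embedded disk with at least one hole, and its interior meets nothing else.

If there are several holes, separate them by an arc in $W$ running from one sheet to the other. The normal field has no zeros on this arc. So near the arc, $W$, its sheets and the field look exactly as they do for a framed Whitney disk. In that model, push one sheet through the other along the arc. This finger move cuts $W$ into two Whitney disks of the same type, and the field restricts to their Whitney sections.

Repeating this, we may assume that $W$ is an annulus outside the balls. By (B2), the annulus has a neighbourhood $V\times[0,1]$ meeting a ball in $V\times1$. Add this neighbourhood to the ball. The result is again a ball, and one component of its link has been doubled. Continue downward through the orders. ∎

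Unless stated otherwise, we start from small balls around single points. The resulting links are then:

- $K(\epsilon_pt_p)$ for each unpaired intersection $p$;
- $|\omega|$ copies of $K_{\operatorname{sign}\omega}(J)$ for each twisted surface of type $J$;
- possibly some links $K_0(J)$.

To *refill* a ball is to replace its contents by another tower on disks with the same framed boundary link.

## 4. Milnor invariants of a tower

**Proposition 5.** *If $L$ bounds a twisted tower of order $n$, then $\mu_n(L)$ is defined, and*
$$\mu_n(L)=\eta(\tau_n)+\sum\omega(W_J)\,\rho(J\otimes J).$$
*The sum runs over the surfaces $W_J$ of order $n/2$, where $J$ denotes the type.*

*Proof.* Localize. Let $M$ be $B^4$ with the open balls removed. What remains of the tower is a union $P$ of $m$ disjoint framed planar surfaces. Let $E$ be the exterior of $P$ in $M$, and let $G$ be its fundamental group.

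We have $H_1(M)=H_2(M)=0$ and $H_j(M,E)\cong H_{j-2}(P)$. So $H_1(E)$ is free on the $m$ meridians, and $H_2(E)$ is generated by the tori around the components of the model links.

Let $F$ be free of rank $m$, and map it to $G$ by meridians of $L$. Say that $g$ has *leading term* $x\in\mathsf L_d=F_d/F_{d+1}$ if $g\in G_d$ and $g$ represents the image of $x$ in $G_d/G_{d+1}$.

*The longitudes of a model.* The exterior of each stage in the construction of a model lies in the exterior of the next stage, and hence in $E$. When $h$ is doubled to $(a,b)$, the axis has meridian $\ell_h$ and longitude $g_h$. So (B1) gives
$$g_h\sim[g_a,g_b],\qquad\ell_a\sim[g_b,\ell_h],\qquad\ell_b\sim[\ell_h,g_a].$$
By the first relation, the meridian of a component that is to be doubled along $A$ has leading term $A$.

At each stage, record the sum over components of the tensors (leading term of $g$) $\otimes$ (leading term of $\ell$). At the start this sum is $\epsilon\,I\cdot J$ for $K^\epsilon(I,J)$, and $\omega\,J\otimes J$ for $K_\omega(J)$. Each doubling replaces
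$$[A,B]\otimes z\quad\text{by}\quad A\otimes[B,z]+B\otimes[z,A].$$
This is exactly rule (1). The final sum is therefore $\epsilon\,\eta\langle I,J\rangle$ or $\omega\,\rho(J\otimes J)$, respectively. In $K_0(J)$ all longitudes are trivial. Since the tower has order $n$, every longitude of every model lies in $G_{n+1}$.

*The group $G$.* Let $2\le q\le n+1$. The fundamental group of each generating torus maps to $G/G_q$ through $\mathbb Z$, because its longitude dies. Hence $H_2(G)\to H_2(G/G_q)$ is zero, and $H_2(G/G_q)\cong G_q/G_{q+1}$. The same holds for $F$. Induction on $q$ now gives $F/F_{n+2}\cong G/G_{n+2}$.

This isomorphism factors through $\pi/\pi_{n+2}$, where $\pi$ is the group of $L$. That quotient is generated by the meridians, so all three quotients agree.

The pushed-off planar surfaces show that the $i$th longitude of $L$ is a product of conjugates of the model longitudes labelled $i$. It therefore lies in $\pi_{n+1}$, and adding the terms of degree $n+1$ gives the formula. ∎

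## 5. Raising the order

Call a disk in $B^4$ *unknotted* if it is obtained by pushing in a disk in $S^3$. Two such disks with the same boundary are isotopic rel boundary.

**Lemma 6.** *There are spheres $S_0,S_a,S_b,S_c$ in $S^4$, with $S_0$ unknotted, that carry a framed tower with exactly three unpaired intersections. Up to antisymmetry, their signed trees are $\epsilon\langle0,(a,(b,c))\rangle$ and its two cyclic permutations in $a,b,c$. Localization does not move $S_0$, and it produces three balls, each meeting $S_0$ in an unknotted disk.*

*Proof.* We round corners where necessary. In the cube $Q=[-4,4]^3$, take the U-shaped arc
$$\gamma_a=\big([-2,4]\times\{\pm1\}\times0\big)\cup\big(\{-2\}\times[-1,1]\times0\big)$$
and the rectangles
$$W_a=[-2,2]\times[-1,1]\times0,\qquad U_a=[-1,1]\times0\times[-2,0].$$
Apply the rotation $(x,y,z)\mapsto(z,x,y)$ once and twice to define the objects with subscripts $b$ and $c$. Orient them all equivariantly.

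View $S^4$ as the double of $Q\times[0,1]$. For $v=a,b,c$, let $S_v$ be the double of $\gamma_v\times[0,1]$. These three spheres are disjoint.

The sphere $\Sigma=\partial[-3,2]^3$ contains one side of each $W_v$. Choose $f:\Sigma\to(0,1)$ equal to three distinct constants $s_v$ near these three sides. Let $S_0$ be the graph of $f$. It is isotopic to $\Sigma\times\frac12$, so it is unknotted. Place $W_v$ and $U_v$ at level $s_v$.

At level $s_a$, the coordinates show the following.

- $W_a$ pairs the two points $(2,\pm1,0)$ of $S_0\cap S_a$.
- The interior of $W_a$ meets the spheres only in the two points $(\pm1,0,0)$ of $S_c$. These are paired by $U_a$.
- The interior of $U_a$ meets the tower only in the point $(0,0,-1)$ of $S_b$.

The $[0,1]$ direction extends the Whitney section over both disks, so they are framed. The unpaired intersection has underlying tree $\langle((0,a),c),b\rangle$. The rotation gives the other two levels, with the same sign.

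In the localization each Whitney disk has exactly one hole, so no finger move is made. Each ball meets $S_0$ in one of the pushed-in disks of (B2). ∎

**Lemma 7.** *Let $K=K(\epsilon t)$. The split union $K\sqcup-K$ bounds a framed tower on disks whose unpaired intersections come in pairs, one pair for each leaf $v$. The two points of this pair have opposite signs. They are intersections of a single surface of type $t_v$ with the two disks belonging to $v$.*

*Proof.* Fix $v$. By Lemma 3, $K$ bounds a standard tower whose unpaired intersection $p$ lies between the disk of $v$ and a surface $W$ of type $t_v$. Add a small sphere, also belonging to $v$, that meets $W$ in two points $q,q'$. Let $q$ be the one with the same sign as $p$.

Localize using two balls: a small ball $B$ around $q$, and a neighbourhood of an arc in $W$ from $p$ to $q'$. After localization the link in $\partial B$ is $K$, and $p,q'$ still lie on a single surface of type $t_v$.

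Delete the interior of $B$. This leaves a tower in $S^3\times[0,1]$ from $K$ to $K$, whose only unpaired intersections are $p$ and $q'$. Its base surfaces are two disks for $v$ and an annulus for every other leaf.

Stack these towers, one for each $v$. Each column of annuli is interrupted exactly once, so all base surfaces of the stack are disks. Finally, remove a neighbourhood of an arc $\{\mathrm{pt}\}\times[0,1]$ that misses the tower. ∎

**Theorem 8** (order raising, first proved in [6]). *If two links have an order $n$ concordance with $\tau_n=0$, then they have an order $n+1$ concordance.*

*Proof.* Tube the spheres of Lemma 6 to trivial disks bounded by an unlink, and double the four components along any four rooted trees. The boundary is still an unlink. Cap it off, place the resulting spheres in a small ball disjoint from the concordance, and tube each to the annulus with its label. This adds any chosen Jacobi relator to the list of signed trees. Reversing $S_0$ gives the opposite sign.

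Since $\tau_n=0$, we may therefore assume that the order $n$ trees cancel in pairs by antisymmetry alone.

Localize. By Lemma 3, the two balls of such a pair carry links $K$ and $-K$. Join the balls by a thin tube missing the tower, and refill the union using Lemma 7. There is only one annulus with each label. So the unpaired intersections of order $n$ now come in oppositely signed pairs, each pair lying between the same two connected surfaces.

Join each pair by Whitney arcs in these surfaces, disjoint from all other Whitney arcs. This is possible because disjoint interior arcs do not separate a surface. The resulting circles bound immersed disks, since $S^3\times[0,1]$ is simply connected. Boundary twisting makes the disks framed. They have order $n+1$, so all new intersections have order at least $n+1$. ∎

**Proposition 9.** *Band sum makes $\mathsf W_n$ an abelian group. There is an epimorphism $R_n:\mathcal T_n\to\mathsf W_n$ sending $\tau_n$ of a framed order $n$ tower to the class of its boundary. The invariant $\mu_n$ is well defined on $\mathsf W_n$, and $\mu_nR_n=\eta$.*

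*Proof.* Fusions of models realize every value of $\tau_n$. Suppose $L$ and $L'$ bound towers with the same value. Reverse the second ball and its tower, form the interior connected sum of the two balls, and tube corresponding disks together. This gives an order $n$ concordance with $\tau_n=0$. By Theorem 8, $[L]=[L']$. So $R_n$ is a well-defined surjection of sets.

Stacking an order $n+1$ concordance on a tower does not change $\tau_n$. So if $R_n(g)=R_n(g')$, a single link bounds towers with both values $g$ and $g'$. Band sum adds values of $\tau_n$, and hence $R_n(g+h)=R_n(g'+h)$ for all $h$. Addition therefore descends to $\mathsf W_n$, where it is band sum. The last assertion follows from stacking and Proposition 5. ∎

In both the framed and twisted settings, $L$ is order $n+1$ concordant to the unlink exactly when it bounds an order $n+1$ tower. In one direction, cap off the unlink. In the other, remove a small ball and tube the base disks to trivial disks bounded by an unlink in its boundary.

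## 6. Removing twists

In this section we ignore orientations of surfaces and cyclic orders at vertices. They do not affect Lemma 11, because $2\sigma=0$.

**Lemma 10.** *The link $K_{\pm1}(((A,B),C))$ bounds a tower with exactly two twisted surfaces. They have types $(A,(B,C))$ and $(B,(C,A))$, and twistings $\pm1$. The only unpaired intersection is one point between these two surfaces.*

*Proof.* It suffices to treat three distinct leaves $a,b,c$, and then double along $A,B,C$.

Localize the tower of Lemma 6. By Lemma 3, two of the balls can be refilled by the standard towers of $K^\pm(0,(a,(b,c)))$ and $K^\pm(0,(b,(c,a)))$. In each, the disk labelled $0$ is unknotted, as is the disk it replaces. So we may leave $S_0$ unchanged.

Delete the third ball. What remains is a ball $D^2\times D^2\subset\mathbb C^2$ in which $S_0$ has become $0\times D^2$. The other three spheres have become disks. Their boundary is the core of $S^1\times D^2$, doubled along $((a,b),c)$ using the product framing.

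The tower on these three disks is framed and has no unpaired intersections among its own surfaces. It meets $0\times D^2$ in exactly two points, which lie on Whitney disks of types $(a,(b,c))$ and $(b,(c,a))$. In coordinates $(z,w)$, we may assume that it meets $\{|z|\le\delta\}$ in the two disks $w=w_1$ and $w=w_2$.

Discard $S_0$. On $\{|z|\ge\delta\}$, apply the twist
$$(z,w)\mapsto(z,zw/|z|).$$
Replace the two small disks by the disks $w=zw_1/\delta$ and $w=zw_2/\delta$. These cross once, at the origin. On each, the normal field $(z/|z|)\partial_w$ extends as $(z/\delta)\partial_w$, with one zero.

The framing of the doubled core has changed by one, so the boundary link is now $K_{\pm1}(((a,b),c))$. Using $\bar z$ in place of $z$ as the multiplier gives the other sign. ∎

**Lemma 11.** *If $|A|+|B|=k+1$, then $K_{\pm1}((A,B))$ bounds a framed tower of order $2k-1$ with $\tau_{2k-1}=\sigma\rho(A\otimes B)$.*

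*Proof.* We induct on $|A|$. If $A$ is a leaf $i$, take the standard tower and boundary twist its top disk along the sheet of type $B$. This removes the twisting and creates one intersection, with tree
$$\langle(i,B),B\rangle=\sigma(X_i\otimes B).$$

If $A=(A_1,A_2)$, localize the tower of Lemma 10. Refill the balls carrying $K_{\pm1}((A_1,(A_2,B)))$ and $K_{\pm1}((A_2,(B,A_1)))$ using the inductive hypothesis. The one other unpaired intersection has order $2k$. Rule (1) gives the formula. ∎

By localizing and refilling, we can now trade the twisted disks of order $k\ge1$ in any tower for intersections of order at least $2k-1$. This has two consequences. Twisted towers and concordances of odd order can be made framed without lowering their order. Also $\mathbb W^{\rm tw}_{2k}\subset\mathbb W_{2k-1}$.

## 7. Proof of Theorem 1

**(a)** The map $R_{2k}$ is onto. By Theorem 2, $\mu_{2k}R_{2k}=\eta$ is injective with image $\ker s\ell$. So
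$$\mathcal T_{2k}\cong\mathsf W_{2k}\cong\ker s\ell.$$

**(b)** By Theorem 2 and Proposition 9, $\mu_{2k-1}$ is onto. Its kernel is the image of
$$\varphi=R_{2k-1}\,\sigma:\mathsf L_1\otimes\mathsf L_k\to\mathsf W_{2k-1},$$
and $2\varphi=0$. For $|A|+|B|=k+1$, Lemma 11 applies with $A$ and $B$ in either order. It gives
$$\varphi\rho(A\otimes B)=[N(A,B)]=\varphi\rho(B\otimes A).\tag{4}$$

Let $[L]=\varphi(u)$, where $u$ is a sum of terms $X_i\otimes J$. By (4), $L$ is order $2k$ concordant to a band sum of the corresponding links $N(i,J)$. So $L$ bounds a twisted tower of order $2k$, with one $+1$-twisted disk of type $(i,J)$ for each term and no other twisted surfaces. Proposition 5 gives
$$\mu_{2k}(L)\in\sum\rho\big([X_i,J]\otimes[X_i,J]\big)+\eta(\mathcal T_{2k}).$$
Applying $s\ell$, we find
$$\mathrm{SL}_{2k-1}(L)=\beta(u)\bmod2.\tag{5}$$
This holds for every $L$ in the class $\varphi(u)$. Hence $\mathrm{SL}_{2k-1}$ is a well-defined homomorphism. It is onto because $\beta:\mathsf L_1\otimes\mathsf L_k\to\mathsf L_{k+1}$ is onto.

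**(c)** If $\beta(u)$ is divisible by $2$, then $u\in\mathsf D_{k-1}+2(\mathsf L_1\otimes\mathsf L_k)$, again because $\beta$ is onto. So (5) gives
$$\ker\mathrm{SL}_{2k-1}=\varphi(\mathsf D_{k-1}).$$
By (2), (4) and $2\varphi=0$, the map $\varphi$ kills $\eta(\mathcal T_{k-1})$. It therefore induces a surjection
$$\mathsf D_{k-1}/\eta(\mathcal T_{k-1})\twoheadrightarrow\ker\mathrm{SL}_{2k-1}.$$

Now apply Theorem 2 in order $k-1$. If $k=2j$, the source is zero. If $k=2j-1$, the source is $\mathsf L_j/2$, with $J$ represented by $\rho(J\otimes J)$. By (4), this element maps to $[N(J,J)]$. The surjection is therefore $\alpha_j$.

**(d)** By Proposition 5 and stacking, $\mu_n$ is well defined on $\mathsf W_n^{\rm tw}$ and is additive under band sum.

*Odd order $n=2k-1$.* Here $\mathbb W_n^{\rm tw}=\mathbb W_n$, so $\mu_n$ is onto by (b). Suppose $\mu_n(L)=\mu_n(L')$. By the proof of (b), $[L]=[L'\#N]$ in $\mathsf W_n$ for some $N\in\mathbb W_{2k}^{\rm tw}$. Banding a twisted tower for $N$ to the product concordance of $L'$ gives a twisted order $2k$ concordance from $L'\#N$ to $L'$. Hence $\mu_n:\mathsf W_n^{\rm tw}\to\mathsf D_n$ is an additive bijection.

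*Even order $n=2k\ge2$.* By §6, the rule $L\mapsto(\mu_{2k}(L),[L])$ defines a map
$$\mathsf W_{2k}^{\rm tw}\to\{(y,x)\in\mathsf D_{2k}\times\ker\mu_{2k-1}: s\ell(y)=\mathrm{SL}_{2k-1}(x)\},\tag{6}$$
where the kernel is taken in $\mathsf W_{2k-1}$. It takes band sums to sums. We show that it is a bijection.

For surjectivity, take $(y,x)$ in the target. By the proof of (b), $x$ is represented by some $L\in\mathbb W_{2k}^{\rm tw}$. The difference $y-\mu_{2k}(L)$ lies in $\ker s\ell$. By (a), we can remove this difference by band sum with a link in $\mathbb W_{2k}$. This does not change $x$.

For injectivity, suppose $L$ and $L'$ have the same image. Then they have a *framed* order $2k$ concordance $\mathcal V$. Stack it on a twisted tower for $L'$. Proposition 5 gives
$$\eta(\tau_{2k}(\mathcal V))=\mu_{2k}(L)-\mu_{2k}(L')=0.$$
Since $\eta$ is injective in even orders, $\tau_{2k}(\mathcal V)=0$. Theorem 8 then gives an order $2k+1$ concordance.

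So (6) makes $\mathsf W_{2k}^{\rm tw}$ a finitely generated abelian group under band sum. The projection $\mu_{2k}$ is onto because $\mathrm{SL}_{2k-1}$ is onto. Its kernel is $\ker\mathrm{SL}_{2k-1}$, which is described by (c).

For $2k=4j-2$, the link $N(J,J)$ itself represents an element of this kernel, since $\mu_{4j-2}(N(J,J))=\rho([J,J]\otimes[J,J])=0$. These are the links used to define the Arf invariants in [1], so the two definitions agree.

*Order $0$.* Every symmetric integer matrix is a linking matrix, so $\mu_0$ is onto. Two links with equal linking matrices cobound framed immersed annuli, because their framings agree modulo $2$. The injectivity argument above then gives an order $1$ concordance. ∎

## References

1. J. Conant, R. Schneiderman, P. Teichner, *Whitney tower concordance of classical links*, Geom. Topol. 16 (2012), 1419–1479.
2. J. Conant, R. Schneiderman, P. Teichner, *Tree homology and a conjecture of Levine*, Geom. Topol. 16 (2012), 555–600.
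3. J. Conant, R. Schneiderman, P. Teichner, *Milnor invariants and twisted Whitney towers*, J. Topol. 7 (2014).
4. J. Conant, R. Schneiderman, P. Teichner, *Universal quadratic forms and Whitney tower intersection invariants*, Geom. Topol. Monogr. 18 (2012).
5. J. Conant, R. Schneiderman, P. Teichner, *Jacobi identities in low-dimensional topology*, Compos. Math. 143 (2007).
6. R. Schneiderman, P. Teichner, *Whitney towers and the Kontsevich integral*, Geom. Topol. Monogr. 7 (2004), 101–134.
7. R. Schneiderman, *Whitney towers and gropes in 4-manifolds*, Trans. Amer. Math. Soc. 358 (2006).
8. R. Schneiderman, *Introduction to Whitney towers*, arXiv:2012.01475.
9. J. C. Cha, *Rational Whitney tower filtration of links*, Math. Ann. 370 (2018).
10. J. Levine, *Labeled binary planar trees and quasi-Lie algebras*, Algebr. Geom. Topol. 6 (2006).
11. T. Cochran, *Derivatives of links: Milnor's concordance invariants and Massey's products*, Mem. Amer. Math. Soc. 84 (1990), no. 427.
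12. T. Pirashvili, *On Leibniz homology*, Ann. Inst. Fourier 44 (1994).
13. K.-H. Neeb, F. Wagemann, *The second cohomology of current algebras of general Lie algebras*, Canad. J. Math. 60 (2008).
14. V. Krushkal, *Additivity properties of Milnor's $\bar\mu$-invariants*, J. Knot Theory Ramifications 7 (1998).
15. W. Dwyer, *Homology, Massey products and maps between groups*, J. Pure Appl. Algebra 6 (1975).
16. J. Stallings, *Homology and central series of groups*, J. Algebra 2 (1965), 170–181.
17. J. Milnor, *Isotopy of links*, in Algebraic Geometry and Topology, Princeton Univ. Press, 1957.
18. M. Freedman, F. Quinn, *Topology of 4-Manifolds*, Princeton Univ. Press, 1990.
19. C. Weibel, *An Introduction to Homological Algebra*, Cambridge Univ. Press, 1994.
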